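# Kalman Filtering against Randomly Timed Sensor Attacks: Critical Probability and Minimax Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study state estimation for a linear Gaussian system in which each measurement, independently with probability $\eta$, is silently replaced by an adversary. For every detectable system, we determine the critical value of $\eta$ for bounded mean square error. We also show that, as $\eta\to0$, the minimax error exceeds that of the Kalman filter by $(2\Gamma+o(1))\,\eta\log(1/\eta)$, where $\Gamma$ is explicit. The upper bounds are uniform in the time horizon and hold against an omniscient adversary. The lower bounds use outliers that are independent of the plant. The best previous guarantees excluded unstable systems and grew with the horizon. Our filters search for a subset of past measurements that passes a residue test.

## I. Introduction

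One false measurement can move a Kalman estimate arbitrarily far from the state. When such measurements keep arriving, a designer needs to know how many can be tolerated and how much accuracy they cost. We study these questions when corruptions occur at random, undisclosed times and an adversary chooses their values.

Earlier work can be divided into three groups: 1) attacks on a fixed set of sensors, 2) random erasures, and 3) random corruptions. In the first group, Fawzi et al. [1] characterized exact recovery without noise. Mishra et al. [2] handled Gaussian noise by searching for a sensor subset that passes a residue test. Both need sensors that are never attacked. In the second group, Sinopoli et al. [3] showed that there is a critical erasure probability for bounded error. Park and Sahai [4] computed it, and Marelli et al. [5] covered several sensors. There the estimator knows which measurements are missing.

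Our problem belongs to the third group. Masreliez and Martin [6] designed robust filters by treating the prediction error as Gaussian. Schick and Mitter [7] approximated the optimal filter for a known outlier distribution and small $\eta$. Ruckdeschel [8] solved a one-step minimax problem and explained why its solution does not carry over to the recursion. The strongest guarantees we know are those of Chen, Koehler, Moitra and Yau [9], who allow adversarial values and $\eta\le0.49$. Over a horizon $T$, their offline excess risk is $O(\eta\log(1/\eta)\log\log T)$, and their causal bound carries a factor $\log T$. They assume $\sup_t\|A^t\|<\infty$. To our knowledge, neither the critical probability nor the leading term of the minimax error was known.

In this paper we determine both. A scalar system shows the form of the answers.

**Example 1.** Let $x(t+1)=2x(t)+w(t)$, with one sensor $x(t)+v(t)$ and unit noise variances. Erasures can be tolerated up to probability $1/4$. Now suppose that half of the last $d$ measurements are corrupted. They can be made to follow a second plausible trajectory, which ends at distance about $2^d$ from the true one. This event has probability about $\beta^d$, where $\beta=2\sqrt{\eta(1-\eta)}$, so we need $4\beta\le1$. Our results show that the critical probability is exactly $(4-\sqrt{15})/8\approx0.016$. They also show that the minimax prediction error is
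$$2+\sqrt5+(14+6\sqrt5+o(1))\,\eta\log(1/\eta)\qquad(\eta\to0).$$

The main idea comes from [2]. One searches for a large subset of measurements with small residues. This subset shares an observable set with the clean measurements, so the estimate it produces is accurate. We move this argument from sensors to time. Cardinality is then the wrong notion of "large", because measurements of different ages carry very different information. We instead require a majority on every set of measurements that distinguishes two distant states.

Several other ingredients are borrowed. Estimation by pairwise tests follows Le Cam and Birgé [10], and our combination of scales follows Lepskii [11]. The test for a single outlier is the likelihood ratio test of Willsky and Jones [12]. The factor $2\eta\log(1/\eta)$ is familiar from sparse normal means [13]. Szemerédi's theorem [14] is a known device for showing that a linear recurrence rarely vanishes.

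Our bounds are in expectation and concern a fixed system. Unlike [9], we do not track how constants and remainder terms depend on the system. We also do not decide what happens exactly at the critical probability.

Section II gives the model and the two impossibility results. Section III describes the subset search, and Section IV proves the matching upper bounds. Section V reduces the search time, and Section VI gives a coding theoretic interpretation.

## II. Setup

### A. Notation

Norms are Euclidean unless marked otherwise, logarithms are natural, and $M^+$ is the pseudoinverse of $M$. The letter $c$ denotes a positive constant that may change from line to line. It may depend on the system and on fixed parameters, but never on $t$, $T$, $\eta$ or the adversary. We write
$$\beta=\beta(\eta)=2\sqrt{\eta(1-\eta)},\qquad L=\log(1/\eta).$$

### B. System model

We consider
$$x(t+1)=Ax(t)+w(t),\qquad y_i(t)=C_ix(t)+v_i(t)+a_i(t),\quad i=1,\dots,p, \tag{1}$$
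with $x(t)\in\mathbb R^n$. Sensors may be vector valued, and the total output dimension is $n_y$. The model of [9] has $p=1$. The noises $w(t)\sim\mathcal N(0,W)$, with $W\succ0$, and $v_i(t)\sim\mathcal N(0,I)$ are independent of each other and over time. Any positive definite covariance of $v_i$ reduces to $I$ by rescaling. The clean output is $y^\circ(t)=Cx(t)+v(t)$.

**Assumption 1.** The pair $(A,C)$ is detectable.

Let $P$ be the steady-state prediction error covariance of the Kalman filter, and put
$$S=CPC^T+I,\qquad K=APC^TS^{-1},\qquad F=A-KC.$$
There is a $\rho\in(0,1)$ with $\|F^j\|\le c\rho^j$. We start in steady state, with $x(0)\sim\mathcal N(0,P)$ independent of the noises.

Let $x^\star(t)$ be the Kalman prediction from the clean outputs. Its error $e^\star(t)=x(t)-x^\star(t)$ has law $\mathcal N(0,P)$ and is independent of $y^\circ(0),\dots,y^\circ(t-1)$. The whitened innovations $S^{-1/2}(y^\circ(t)-Cx^\star(t))$ are standard Gaussian, and each is independent of the earlier clean outputs [15].

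**Assumption 2.** The indicators $b_i(t)$ are i.i.d. Bernoulli$(\eta)$, with $0<\eta<1/2$, and are independent of $x(0)$ and the noises. If $b_i(t)=0$, then $a_i(t)=0$.

**Assumption 3.** Subject to Assumption 2, the attack may depend on private randomness, on $x(0)$, and on all past and future noises and indicators.

An attack is *oblivious* if $a_i(t)=b_i(t)\theta_i(t)$, where $\theta$ is independent of $x(0)$, the noises and the indicators. A *filter* computes $\hat x(t)$ from $y(0),\dots,y(t-1)$. For $q\ge1$, the minimax error is
$$\mathcal R_q(\eta)=\inf_{\text{filters}}\ \sup_{\text{attacks}}\ \limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E\|x(t)-\hat x(t)\|^q .$$

### C. Critical probability problem

Write $\mathbb R^n=X_u\oplus X_s$, where $X_u$ and $X_s$ are the invariant subspaces for the eigenvalues of modulus at least one and less than one. Let $A_u$ be the restriction of $A$ to $X_u$. Choose $N\ge1$ such that $\lambda^N=\lambda'^N$ whenever $\lambda,\lambda'$ are eigenvalues of $A_u$ whose ratio is a root of unity.

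**Definition 1 (Distance rate).** For an eigenvalue $\mu$ of $A_u^N$, let
$$D_\mu=\min_{\xi\in\mathbb C^n\setminus\{0\},\ A^N\xi=\mu\xi}\ \#\{(i,s):0\le s<N,\ C_iA^s\xi\ne0\}.$$
The distance rate is
$$\kappa=\min_{|\mu|>1}\frac{D_\mu}{\log|\mu|},$$
with $\kappa=\infty$ if no $\mu$ has $|\mu|>1$.

Detectability gives $D_\mu\ge1$ for every $\mu$, so $\kappa>0$. We begin with a negative result.

**Theorem 1 (Impossibility).** *If $q>\kappa\log(1/\beta)$, then $\mathcal R_q(\eta)=\infty$, even if only oblivious attacks are allowed.*

*Proof.* There is a $\mu$ with $|\mu|^q\beta^{D_\mu}>1$. Let $\xi$ be a unit vector attaining $D_\mu$. Take an even $h$ and put $M=Nh$. The set
$$\mathcal D=\{(i,j):0\le j<M,\ C_iA^j\xi\ne0\}$$
has $d=hD_\mu$ elements. One of $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$, call it $\zeta$, satisfies $\|A^M\zeta\|\ge|\mu|^h/2$. Also $\|\zeta\|\le1$, and $C_iA^j\zeta=0$ outside $\mathcal D$.

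At each time $s=M,2M,\dots$, the adversary draws a fresh uniform sign $\chi$ and uses
$$a_i(s+j)=-2\chi\,b_i(s+j)\,C_iA^j\zeta,\qquad 0\le j<M.$$
Fix $s$ and put $w'=w(s-1)-\chi\zeta$. Reveal to the filter $x(0)$, $w'$, all other noises and signs, and all indicators except the $b_i(s+j)$ with $(i,j)\in\mathcal D$. Up to known terms,
$$x(s+M)=\chi A^M\zeta,\qquad y_i(s+j)=\chi(-1)^{b_i(s+j)}C_iA^j\zeta .$$
The filter therefore learns at most the $d$ signs $\chi(-1)^{b_i(s+j)}$.

There are at least $2^d/(d+1)$ patterns with equally many signs of each kind. Each has probability $(\eta(1-\eta))^{d/2}$ under either value of $\chi$. On $\|w'\|\le1$, the joint density of $(w',\chi)$ is bounded below by a constant independent of $h$. Since $\|z-u\|^q+\|z+u\|^q\ge\|u\|^q$ for all $z,u$,
$$\mathbb E\|x(s+M)-\hat x(s+M)\|^q\ge c\,\frac{(|\mu|^q\beta^{D_\mu})^h}{d+1}.$$
This holds once in every $M$ steps. Divide by $M$ and let $h\to\infty$. ∎

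**Problem 1.** Find a filter with bounded $q$-th error moment whenever $q<\kappa\log(1/\beta)$.

### D. Minimax filtering problem

Let $E_i$ be the block of columns of $I_{n_y}$ belonging to sensor $i$, and let $K_i=KE_i$. An outlier $\theta$ at sensor $i$ and time $s$ moves the Kalman prediction at time $s+1+j$ by $F^jK_i\theta$. It moves the whitened innovation at time $s+u$ by $H_i(u)\theta$, where
$$H_i(0)=S^{-1/2}E_i,\qquad H_i(u)=-S^{-1/2}CF^{u-1}K_i\quad(u\ge1).$$

**Definition 2 (Outlier gain).** Put $\Omega_i(j)=\sum_{u=0}^jH_i(u)^TH_i(u)$ and
$$\gamma_i(\theta,\tau)=\sum_{j\ge0}\|F^jK_i\theta\|^2\,\mathbf 1\{\theta^T\Omega_i(j)\theta\le\tau\}.$$
The outlier gain is $\Gamma=\sum_i\Gamma_i$, where $\Gamma_i=\sup_\theta\gamma_i(\theta,1)$.

Thus $\gamma_i$ adds up the damage that an outlier causes before the evidence against it exceeds $\tau$. We have $\Gamma<\infty$ because $\Omega_i(j)\succeq\Omega_i(0)\succ0$. By scaling, $\sup_\theta\gamma_i(\theta,\tau)=\tau\Gamma_i$.

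For $n=p=C=1$, put $g_j=K^2\sum_{u\le j}F^{2u}$ and $g_{-1}=0$. Then $\Gamma=S\sup_jg_j/(1+g_{j-1})$. Since $g_j=K^2+F^2g_{j-1}$, the ratio is monotone in $j$, and
$$\Gamma=SK^2\max\{1,\ (1-F^2+K^2)^{-1}\}.$$

We need the same responses over a window $t_0\le s<t$. Run
$$z(s+1)=Az(s)+K(y(s)-Cz(s)),\qquad z(t_0)=x^\star(t_0)+d_0, \tag{2}$$
and stack the residues $S^{-1/2}(y(s)-Cz(s))$ into a vector $r$. For a measurement $\alpha=(i,s)$ in the window, let $j_\alpha=t-1-s$ and $G_\alpha=F^{j_\alpha}K_i$. Let $U_\alpha$ be the block column that is zero before time $s$ and equals $H_i(u)$ at time $s+u$. Then $U_\alpha^TU_\alpha=\Omega_i(j_\alpha)$, and linearity gives
$$r=\nu+\Xi d_0+\sum_\alpha U_\alpha a_\alpha,\qquad z(t)=x^\star(t)+F^{t-t_0}d_0+\sum_\alpha G_\alpha a_\alpha . \tag{3}$$
Here $\nu\sim\mathcal N(0,I)$ stacks the clean whitened innovations, and the block of $\Xi$ at time $s$ is $-S^{-1/2}CF^{s-t_0}$.

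**Theorem 2 (Impossibility).** *As $\eta\to0$,*
$$\mathcal R_2(\eta)\ge\operatorname{tr}P+(2\Gamma-o(1))\,\eta L,$$
*even if all outliers at a given sensor equal one fixed vector.*

*Proof.* Fix $\varepsilon\in(0,1)$. Choose $J$ and vectors $\theta_i$ such that the terms with $j<J$ in $\sum_i\gamma_i(\theta_i,1)$ add up to at least $\Gamma-\varepsilon$. Use the attack
$$a_i(s)=b_i(s)\sqrt{2(1-\varepsilon)L}\;\theta_i .$$
For $t\ge J$, reveal the indicators before $t_0=t-J$. The filter then knows the clean outputs before $t_0$, and can run (2) with $d_0=0$. Let $u_\alpha$ and $g_\alpha$ be the images of $\sqrt{2(1-\varepsilon)L}\,\theta_i$ under $U_\alpha$ and $G_\alpha$. The error $e^\star(t)$ is centered and independent of the indicators and the past clean outputs. So (3) gives
$$\mathbb E\|x(t)-\hat x(t)\|^2=\operatorname{tr}P+\mathbb E\Big\|f-\sum_\alpha b_\alpha g_\alpha\Big\|^2,\qquad f=z(t)-\hat x(t).$$

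Condition on the outputs and indicators before $t_0$, so that $f$ is a function of $r$. Let $\pi_0$ and $\pi_\alpha$ be the densities of $\mathcal N(0,I)$ and $\mathcal N(u_\alpha,I)$. Keep only the patterns with at most one corruption in the window. Minimizing pointwise over $f$ in each summand bounds the last expectation below by
$$(1-\eta)^{pJ}\sum_\alpha\int\Big(\frac{\pi_0}{pJ}\|f\|^2+\eta\pi_\alpha\|f-g_\alpha\|^2\Big)\ \ge\ (1-\eta)^{pJ}\eta\sum_\alpha\|g_\alpha\|^2\int\frac{\pi_\alpha}{1+pJ\eta\,\pi_\alpha/\pi_0}.$$

Under $\pi_\alpha$, the variable $\log(\pi_\alpha/\pi_0)$ is Gaussian with mean $\|u_\alpha\|^2/2$ and variance $\|u_\alpha\|^2$. If $\theta_i^T\Omega_i(j_\alpha)\theta_i\le1$, then $\|u_\alpha\|^2\le2(1-\varepsilon)L$. In that case $\eta\pi_\alpha/\pi_0\to0$ in probability, and the integral tends to one. These terms contribute at least $(2(1-\varepsilon)(\Gamma-\varepsilon)-o(1))\eta L$, uniformly in $t\ge J$. Finally, let $\varepsilon\to0$. ∎

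**Problem 2.** Find a filter that attains the bound of Theorem 2 against every attack.

## III. Sparse Observability in Time and Quorum Search

We first define the subsets of past measurements that are large enough to be trusted. We then give the search algorithm and its guarantee. If $X_u=\{0\}$, the algorithm simply returns zero.

### A. Quorums

Fix the current time $t$, and let $x_u(t)$ and $x_s(t)$ be the components of the state in $X_u$ and $X_s$. We view $y_i(t-j)$ as a measurement of $x_u(t)$ through
$$O_{ij}=C_iA_u^{-j}.$$
For a level $\ell\ge1$, define the window $I_\ell=\{1,\dots,p\}\times\{1,\dots,\ell^2\}$ and the tolerance $\sigma_\ell=e^{\sqrt\ell}$. The measurements that see a difference $\xi\in X_u$ are
$$\mathcal D_\ell(\xi)=\{(i,j)\in I_\ell:\|O_{ij}\xi\|_\infty>2\sigma_\ell\}.$$

**Definition 3 (Quorum).** A subset of $I_\ell$ is a quorum if it contains more than half of $\mathcal D_\ell(\xi)$ for every $\xi\in X_u$ with $\|\xi\|\ge e^\ell$.

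The next lemma plays the role of sparse observability. It is proved in Appendix A.

**Lemma 1.** *Let $0<\kappa'<\kappa$. For all sufficiently large $\ell$, every $\xi\in X_u$ with $\|\xi\|\ge e^\ell$ satisfies $|\mathcal D_\ell(\xi)|\ge\kappa'\ell$.*

### B. Search algorithm

For $s<0$, we set $y_i(s)=y_i^\circ(s)=0$ and regard this measurement as uncorrupted. A point $z\in X_u$ *passes the residue test at level $\ell$* if
$$\{(i,j)\in I_\ell:\|y_i(t-j)-O_{ij}z\|_\infty\le\sigma_\ell\}$$
is a quorum. The passing points form a finite union of closed polyhedra, so one of them can be selected measurably.

> **Algorithm 1: Quorum-Search$(t)$**
> 1. Put $\ell_t=1+\lceil2t\log(2+\|A\|)\rceil$ and $z_{\ell_t}=0$.
> 2. For $\ell=\ell_t-1,\dots,1$, select a point $z$ that passes at level $\ell$, if there is one. If it satisfies $\|z-z_{\ell+1}\|\le2e^{\ell+1}$, put $z_\ell=z$. In all other cases put $z_\ell=z_{\ell+1}$.
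> 3. Return $\bar x(t)=z_1$.

The algorithm uses neither $\eta$ nor $q$.

### C. Performance guarantees

**Lemma 2.** *There is a random variable $\Lambda(t)$, determined by $x(0)$ and the noises and indicators before time $t$, such that $\|x(t)-\bar x(t)\|\le\Lambda(t)$ for every attack. If $\eta_1<1/2$ and $q<\kappa\log(1/\beta(\eta_1))$, then*
$$\sup_{\eta\le\eta_1}\ \sup_t\ \mathbb E\,\Lambda(t)^q<\infty .$$

*Proof.* We first bound the noise $n_{ij}=y_i^\circ(t-j)-O_{ij}x_u(t)$. Let $w_u$ be the component of $w$ in $X_u$. Solving the dynamics backwards gives
$$n_{ij}=\begin{cases}v_i(t-j)+C_ix_s(t-j)-\sum_{k=1}^jO_{i,j-k+1}w_u(t-k),&j\le t,\\[2pt]-O_{i,j-t}\,x_u(0)-\sum_{k=1}^tO_{i,j-k+1}w_u(t-k),&j>t.\end{cases}$$
We have $\|A_u^{-j}\|\le cj^{n-1}$, and $x_s$ has bounded covariance. Hence $n_{ij}$ is a centered Gaussian vector with
$$\mathbb E\|n_{ij}\|^2\le cj^{2n}. \tag{4}$$

Call a level $\ell<\ell_t$ *good* if $\|n_{ij}\|_\infty\le\sigma_\ell$ throughout $I_\ell$ and the uncorrupted measurements in $I_\ell$ form a quorum. Call a level $\ell\ge\ell_t$ good if $\|x_u(t)\|\le e^\ell$. These events do not depend on the attack values.

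At a good level $\ell<\ell_t$, the point $x_u(t)$ passes. Moreover, any two passing points $z,z'$ satisfy $\|z-z'\|<e^\ell$. Otherwise both of their quorums would contain a majority of $\mathcal D_\ell(z-z')$, and would share a pair $(i,j)$ in that set. The two residue bounds would then give $\|O_{ij}(z-z')\|_\infty\le2\sigma_\ell$, a contradiction.

Let $\ell^*$ be the least $\ell\ge1$ such that all levels from $\ell$ upwards are good. Suppose that $\ell^*\le\ell_t$. By downward induction, $\|z_\ell-x_u(t)\|\le e^\ell$ for $\ell^*\le\ell\le\ell_t$. Indeed, the selected point is within $e^\ell$ of $x_u(t)$, hence within $2e^{\ell+1}$ of $z_{\ell+1}$, and is accepted. The remaining steps move the estimate by at most $\sum_{\ell<\ell^*}2e^{\ell+1}<4e^{\ell^*}$. If instead $\ell^*>\ell_t$, then $\|x_u(t)\|\le e^{\ell^*}$ and $\|z_1\|\le4e^{\ell^*}$. In both cases we may take
$$\Lambda(t)=5e^{\ell^*}+\|x_s(t)\|.$$

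It remains to bound the probability that a level is not good. Put $\beta_1=\beta(\eta_1)$, and choose $\kappa'<\kappa$ with $e^q\beta_1^{\kappa'}<1$. The set $\mathcal D_\ell(\xi)$ is determined by the signs of $2n_y\ell^2$ affine functions of $\xi$. Any $h$ affine functions on $\mathbb R^n$ have at most $(2h+1)^n$ sign patterns [16], so there are at most $c\ell^{2n}$ such sets.

By Chernoff's bound, at least half of a fixed set of $d$ measurements is corrupted with probability at most $\beta^d\le\beta_1^d$. Lemma 1 and a union bound show that the uncorrupted measurements fail to form a quorum with probability at most $c\ell^{2n}\beta_1^{\kappa'\ell}$.

By (4), the noise condition fails with probability at most $c\ell^2\exp(-e^{2\sqrt\ell}/(c\ell^{4n}))$. For $\ell\ge\ell_t$, we have $\mathbb E\|x_u(t)\|^2\le c(2+\|A\|)^{2t}\le ce^\ell$, so the failure probability is at most $c\exp(-e^\ell/c)$. Both Gaussian bounds decay faster than any exponential in $\ell$. Therefore
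$$\mathbb P(\ell^*=\ell+1)\le\mathbb P(\ell\text{ is not good})\le c\ell^{2n}\beta_1^{\kappa'\ell}.$$
Since $e^q\beta_1^{\kappa'}<1$, the moments $\mathbb Ee^{q\ell^*}$ are uniformly bounded. So are the moments of the Gaussian vector $x_s(t)$. ∎

## IV. Critical Probability and Minimax Filtering

### A. Critical probability

Theorem 1 and Lemma 2 together solve Problem 1.

**Theorem 3.** *Under Assumptions 1–3, let $q\ge1$ and*
$$\eta_c(q)=\tfrac12\Big(1-\sqrt{1-e^{-2q/\kappa}}\Big).$$
*If $\eta<\eta_c(q)$, Algorithm 1 keeps $\mathbb E\|x(t)-\bar x(t)\|^q$ bounded, uniformly in time and over all attacks. If $\eta>\eta_c(q)$, then $\mathcal R_q(\eta)=\infty$.*

*Proof.* The function $\beta$ increases on $(0,1/2]$, and $\beta(\eta_c(q))=e^{-q/\kappa}$. The two cases are therefore those of Lemma 2 and Theorem 1. ∎

In particular, every $\eta<1/2$ can be tolerated when the spectral radius of $A$ is at most one, even with nontrivial Jordan blocks on the unit circle.

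### B. Minimax filtering

For small $\eta$, a short window rarely contains two corruptions. We therefore test whether a single measurement should be discarded. Algorithm 1 supplies the initial condition and limits the damage in the rare remaining cases. Let $\Pi_\alpha$ be the orthogonal projection onto the range of $U_\alpha$, and fix $\varepsilon>0$.

> **Algorithm 2: Minimax-Filter$(t)$**
> 1. Put $m=\lceil L^2\rceil$, $\tau=2(1+\varepsilon)L$ and $t_0=\max\{t-m,0\}$.
> 2. Run (2) from $z(t_0)=\bar x(t_0)$ to obtain $r$ and $z(t)$.
> 3. Choose $\hat\alpha$ maximizing $\|\Pi_\alpha r\|$, and put $\hat\theta=U_{\hat\alpha}^+r$.
> 4. If $\|\Pi_{\hat\alpha}r\|^2\le\tau$, put $\tilde x=z(t)$. Otherwise raise an alarm and put $\tilde x=z(t)-G_{\hat\alpha}\hat\theta$.
> 5. Return the projection $\hat x(t)$ of $\tilde x$ onto the ball of radius $\eta^{-1/4}$ about $\bar x(t)$.

At time zero we put $\hat x(0)=0$.

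**Theorem 4.** *Under Assumptions 1–3, for every $\varepsilon>0$ there is an $\eta_0>0$ such that, for all $\eta\le\eta_0$, all attacks and all $T\ge1$, Algorithm 2 satisfies*
$$\frac1T\sum_{t=1}^T\mathbb E\|x(t)-\hat x(t)\|^2\le\operatorname{tr}P+\big(2(1+2\varepsilon)\Gamma+\varepsilon\big)\eta L .$$
*At every $t$, both $\mathbb E\|\hat x(t)-x^\star(t)\|^2$ and $\mathbb E\|x(t)-\hat x(t)\|^2-\operatorname{tr}P$ are at most $c\eta L$. Consequently,*
$$\mathcal R_2(\eta)=\operatorname{tr}P+(2\Gamma+o(1))\,\eta\log(1/\eta)\qquad(\eta\to0).$$

*Proof.* Put $\delta=\hat x(t)-x^\star(t)$ and $Y=\|\delta\|^2+2\|e^\star(t)\|\|\delta\|$. Then $\|x(t)-\hat x(t)\|^2\le\|e^\star(t)\|^2+Y$. Let $\tau'=2(1+2\varepsilon)L$. For each measurement $\alpha$ in the window, define
$$\varphi_\alpha=\|G_\alpha a_\alpha\|\,\mathbf 1\{\|U_\alpha a_\alpha\|^2\le\tau'\}.$$
Appendix B shows that, uniformly in $t$ and the attack,
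$$\mathbb EY\le\sum_\alpha\mathbb E\varphi_\alpha^2+o(\eta L). \tag{5}$$

Fix $\alpha=(i,s)$ and sum $\varphi_\alpha^2$ over the times $t$ whose windows contain it. The result is at most
$$\gamma_i(a_i(s),\tau')\le b_i(s)\,\tau'\,\Gamma_i .$$
Summing (5) over $t\le T$ therefore gives at most $T(\eta\tau'\Gamma+o(\eta L))$, which proves the first claim. The bounds at a fixed $t$ follow from (5) and $\varphi_\alpha\le c\,b_\alpha\rho^{j_\alpha}\sqrt L$. The last claim follows from Theorem 2, since $\varepsilon$ is arbitrary. ∎

An oracle that knows the indicators has error at least $\operatorname{tr}P$. So Theorem 4 also bounds the excess error over that oracle.

### C. Stabilization and smoothing

**Corollary 1.** *Add an input term $Bu(t)$ to (1), where $(A,B)$ is stabilizable and $u(t)$ depends on $y(0),\dots,y(t-1)$. If $\eta<\eta_c(q)$, some controller keeps $\sup_t\mathbb E\|x(t)\|^q$ bounded over all attacks. If $\eta>\eta_c(q)$, no controller does.*

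*Proof.* Write $x=x^{\rm in}+x^{\rm free}$, where $x^{\rm in}$ is the known response to the inputs. Subtracting $Cx^{\rm in}$ from $y$ gives model (1) for $x^{\rm free}$. Choose $K_c$ with $A-BK_c$ stable, and use $u=-K_c(x^{\rm in}+\bar x)$. Then
$$x(t+1)=(A-BK_c)x(t)+BK_c(x^{\rm free}(t)-\bar x(t))+w(t).$$
Theorem 3 and Minkowski's inequality give the first claim. Conversely, for any controller, $-x^{\rm in}$ is a filter for $x^{\rm free}$ whose error is $x$. Theorem 1 gives the second claim. ∎

For smoothing, let $x^{\rm or}(t)$ be the conditional mean of $x(t)$ given the indicators and the uncorrupted outputs at times $0,\dots,T-1$.

**Corollary 2.** *Let $\eta_1<\eta_c(2)$. For all $\eta\le\eta_1$ and all $T$, there is an estimate $\check x$, computed from $y(0),\dots,y(T-1)$, such that for every attack*
$$\max_{t<T}\ \mathbb E\|\check x(t)-x^{\rm or}(t)\|^2\le c\,\eta\log(1/\eta).$$

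The proof is in Appendix C. The offline excess risk of [9], taken with our initial covariance, is $1/T$ times a quadratic form in $\check x-x^{\rm or}$ whose matrix has bounded norm. Its expectation is therefore $O(\eta\log(1/\eta))$, with no dependence on $T$.

## V. Reducing Search Time

The subsets examined by Algorithm 1 correspond to faces of hyperplane arrangements in $X_u$. Their number is polynomial in $t$ and $n_y$ for fixed $n$, but may be exponential in $n$. For Theorem 4, this search can be avoided.

At level $\ell$, split the first $nk$ lags into
$$k=\big\lfloor\ell/(2n\log(2+\|A\|))\big\rfloor$$
blocks of $n$ consecutive lags. Estimate $x_u(t)$ by least squares in each block, which is possible by detectability. In Step 2 of Algorithm 1, use the coordinatewise median of these estimates as the candidate $z$. If $k=0$, there is no candidate.

By (4), an uncorrupted block has a centered Gaussian error with root mean square at most $c\ell^ne^{\ell/2}$. At least half of the blocks contain a corruption with probability at most $(2\sqrt{np\eta})^k$. For small $\eta$, the candidate is therefore within $e^\ell$ of $x_u(t)$ outside an event of probability at most $ce^{-(q+1)\ell}$. This event can be chosen to depend only on $x(0)$, the noises and the indicators.

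The proof of Lemma 2 now gives a bounded $q$-th moment, for any prescribed $q$, once $\eta$ is small enough. This is all that Theorem 4 requires. With this replacement, Algorithm 2 needs a number of arithmetic operations polynomial in $n$, $n_y$, $t$ and $L$.

## VI. Critical Probability: Coding Theoretic View

In [2], sparse observability is interpreted as a Hamming distance. In the same way, $D_\mu$ is the minimum distance of the code
$$\{(C_iA^s\xi)_{i,\,0\le s<N}:A^N\xi=\mu\xi\}.$$
Running the dynamics backwards repeats this code with shrinking amplitude. By Lemma 1, two values of $x_u(t)$ at a large distance $R$ differ visibly in at least $(\kappa'-o(1))\log R$ measurements, for every $\kappa'<\kappa$.

An erasure channel confuses two such values only if all these measurements are lost. An adversary needs only half of them, and the exponential rate of that event is the Bhattacharyya parameter $\beta$. For $p=1$, the critical erasure probability of Park and Sahai [4] is $e^{-2/\kappa}$ in our notation. Thus, for bounded mean square error, corruption with probability $\eta$ has the same threshold as erasure with probability $2\sqrt{\eta(1-\eta)}$. The link between error exponents and finite moments is the one underlying anytime capacity [17].

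**Example 2.** Let $p=1$ and $C=[1\ \ 1]$. For $A=\operatorname{diag}(2,-2)$, we take $N=2$. The vector $(1,-1)^T$ is invisible at every second step, so $D_4=1$, $\kappa=1/\log4$ and $\eta_c(2)\approx0.00098$. For $A=\operatorname{diag}(2,-1.99)$, we get $\kappa=1/\log2$ and $\eta_c(2)\approx0.016$. As with erasures, the threshold is discontinuous in $A$.

## Appendix

### A. Proof of Lemma 1

We work in the complexification of $X_u$. Put $\Phi=A_u^{-N}$, and let $\Pi_\mu$ be the spectral projection of $A_u^N$ for the eigenvalue $\mu$. A *class* is a pair $\omega=(i,s)$ with $1\le s\le N$. Write $O_\omega=O_{is}$, so that $O_{i,s+Nk}=O_\omega\Phi^k$. Define the seminorm
$$|z|_\omega=\max_{0\le u<n}\|O_\omega\Phi^uz\|_\infty .$$

*1) Each mode is seen by $D_\mu$ classes.* Let $\mathcal C$ be a set of classes that omits fewer than $D_\mu$ of them. Consider the vectors $z$ in the range of $\Pi_\mu$ with $|z|_\omega=0$ for all $\omega\in\mathcal C$. By the Cayley–Hamilton theorem, they form a $\Phi$-invariant subspace. If it were nonzero, it would contain a $\xi\ne0$ with $A^N\xi=\mu\xi$. Then $C_iA^{N-s}\xi=\mu O_{is}\xi=0$ for all $(i,s)\in\mathcal C$, contradicting Definition 1.

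Hence $\max_{\omega\in\mathcal C}|\cdot|_\omega$ is a norm on the range of $\Pi_\mu$. There are finitely many choices of $\mu$ and $\mathcal C$. So there is a $c_1>0$ such that, for every $z$ and $\mu$,
$$|\Pi_\mu z|_\omega\ge c_1\|\Pi_\mu z\|\quad\text{for at least }D_\mu\text{ classes }\omega. \tag{6}$$

*2) Different modes rarely cancel.* By the choice of $N$, no ratio of distinct eigenvalues of $\Phi$ is a root of unity. For $h\ge1$, the map $\lambda\mapsto\lambda^h$ is therefore injective on the spectrum of $\Phi$, and its derivative does not vanish there. Applying its local holomorphic inverse to $\Phi^h$ shows that $\Phi$ is a polynomial in $\Phi^h$. Hence, for every integer $u$, the matrix $\Phi^u\Pi_\mu$ is a linear combination of $I,\Phi^h,\dots,\Phi^{(n-1)h}$.

Fix $\varepsilon\in(0,1)$. Szemerédi's theorem [14] gives a $Q$ such that every subset of $\{0,\dots,Q-1\}$ with more than $\varepsilon Q$ elements contains an arithmetic progression of length $n$. Let $k_0,k_0+h,\dots,k_0+(n-1)h$ be any progression in $\{0,\dots,Q-1\}$. Expanding $\Phi^{u-k_0}\Pi_\mu$ as above, for $0\le u<n$, gives
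$$c_2|\Pi_\mu z|_\omega\le\max_{0\le v<n}\|O_\omega\Phi^{k_0+vh}z\|_\infty .$$
There are finitely many progressions, so one constant $c_2>0$ works for all of them and for all $z,\mu,\omega$.

It follows that the indices $k<Q$ with $\|O_\omega\Phi^kz\|_\infty<c_2|\Pi_\mu z|_\omega$ contain no progression of length $n$. There are thus at most $\varepsilon Q$ of them. Together with (6), this shows that, for every $z$ and $\mu$, at least $(1-\varepsilon)QD_\mu$ pairs $(i,j)$ with $1\le j\le NQ$ satisfy
$$\|O_{ij}z\|_\infty\ge c_1c_2\|\Pi_\mu z\|. \tag{7}$$

*3) Counting blocks.* Let $\|\xi\|\ge e^\ell$, and choose $\mu$ with $\|\Pi_\mu\xi\|\ge e^\ell/n$. Put $\lambda_\varepsilon=\log|\mu|+\varepsilon$. The spectral radius formula for $A_u^N$ on the range of $\Pi_\mu$ gives
$$\|\Pi_\mu\Phi^k\xi\|\ge c_3e^{\ell-k\lambda_\varepsilon}\qquad(k\ge0),$$
where $c_3>0$ does not depend on $\xi$, $\ell$ or $k$.

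Apply (7) to $z=\Phi^{gQ}\xi$ for each integer $g\ge0$ with $gQ\lambda_\varepsilon\le(1-\varepsilon)\ell$. Each $g$ supplies at least $(1-\varepsilon)QD_\mu$ pairs, with lags in $(gNQ,(g+1)NQ]$, such that $\|O_{ij}\xi\|_\infty\ge c_1c_2c_3e^{\varepsilon\ell}$. For large $\ell$, this bound exceeds $2\sigma_\ell$, and all these lags are at most $\ell^2$. Therefore
$$|\mathcal D_\ell(\xi)|\ge\frac{(1-\varepsilon)^2D_\mu}{\log|\mu|+\varepsilon}\,\ell .$$
For small enough $\varepsilon$, the coefficient is at least $\kappa'$ for every $\mu$, including those with $|\mu|=1$. ∎

### B. Proof details for Theorem 4

We prove (5), assuming throughout that $\eta$ is sufficiently small. By Lemma 2, any fixed moment of $\Lambda$ is then uniformly bounded.

*1) Preliminary bounds.* The first nonzero block of $U_\alpha$ is $S^{-1/2}E_i$, and the later blocks decay geometrically. Hence
$$c^{-1}\|\theta\|\le\|U_\alpha\theta\|\le c\|\theta\|,\qquad\|G_\alpha\|\le c\rho^{j_\alpha}.$$
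For $\alpha\ne\alpha'$, we also have
$$\|\theta\|+\|\theta'\|\le c\,\|U_\alpha\theta-U_{\alpha'}\theta'\|. \tag{8}$$
If the two measurements have the same time, (8) follows from the block at that time. Otherwise, the block at the earlier time bounds the earlier vector, and the triangle inequality bounds the other.

Let $\Pi_{\alpha\alpha'}$ project orthogonally onto the sum of the ranges of $U_\alpha$ and $U_{\alpha'}$. Define
$$Z=1+\|e^\star(t)\|+\|e^\star(t_0)\|+\Lambda(t_0)+\max_{\alpha,\alpha'}\|\Pi_{\alpha\alpha'}\nu\|.$$
This variable is independent of the indicators in the window. The maximum is over at most $(pm)^2$ standard Gaussian vectors of bounded dimension. So, for every fixed $q$,
$$\mathbb EZ^q\le c(\log L)^{q/2}. \tag{9}$$
The initial offset $d_0=\bar x(t_0)-x^\star(t_0)$ satisfies $\|d_0\|\le Z$, and it vanishes if $t_0=0$. With $\nu'=\nu+\Xi d_0$, we obtain
$$\|F^{t-t_0}d_0\|\le c\rho^mZ,\qquad\|\Pi_{\alpha\alpha'}\nu'\|\le cZ .$$

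Put $\tilde\delta=\tilde x-x^\star(t)$ and $\tilde Y=\|\tilde\delta\|^2+2\|e^\star(t)\|\|\tilde\delta\|$. Let $k$ be the number of corrupted measurements in the window.

*2) The final projection.* Put $R=\eta^{-1/4}$ and $\Lambda'=\Lambda(t)+\|e^\star(t)\|$. If $\Lambda'\le R$, the ball in Step 5 contains $x^\star(t)$. Then $Y\le\tilde Y$ and $Y\le8R^2$. If $\Lambda'>R$, then $\|\delta\|\le2\Lambda'$ and $Y\le8\Lambda'^2$. Since $\mathbb P(k\ge2)\le(pm\eta)^2$,
$$\mathbb EY\le\mathbb E[\tilde Y\mathbf 1\{k\le1\}]+8R^2(pm\eta)^2+8R^{-6}\,\mathbb E\Lambda'^8=\mathbb E[\tilde Y\mathbf 1\{k\le1\}]+o(\eta). \tag{10}$$

*3) No corruption.* Here $r=\nu'$. An alarm changes the estimate by at most $c\rho^{j_{\hat\alpha}}Z$. If $j_\alpha<m/2$, then $\|\Pi_\alpha\Xi d_0\|\le c_4\rho^{m/2}Z$ for a constant $c_4$. Hence an alarm with $j_{\hat\alpha}<m/2$ can occur only on
$$\mathcal F=\Big\{\max_\alpha\|\Pi_\alpha\nu\|>\sqrt\tau-1\Big\}\cup\{c_4\rho^{m/2}Z>1\}.$$
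It follows that $\tilde Y\le c(\rho^{m/2}+\mathbf 1_{\mathcal F})Z^2$. The Gaussian tail bound and Markov's inequality give
$$\mathbb P(\mathcal F)\le pm\,e^{-(1+\varepsilon)L+c\sqrt L}+c\rho^{m/2}\,\mathbb EZ\le\eta^{1+\varepsilon/2}.$$
Here we used that $\rho^{m/2}$ is smaller than every power of $\eta$. Hölder's inequality, with a sufficiently high moment in (9), now yields
$$\mathbb E[\tilde Y\mathbf 1\{k=0\}]=o(\eta). \tag{11}$$

*4) One corruption.* Suppose that only $\alpha$ is corrupted, and put $\theta=a_\alpha$ and $j=j_\alpha$. Then $r=\nu'+U_\alpha\theta$, and (3) leaves three cases.

(a) *No alarm.* Then $\|U_\alpha\theta\|\le\sqrt\tau+cZ$ and $\|\tilde\delta\|\le\|G_\alpha\theta\|+c\rho^mZ$.

(b) *Alarm with $\hat\alpha=\alpha$.* Then $\hat\theta-\theta=U_\alpha^+\nu'$, so $\|\tilde\delta\|\le c\rho^jZ$.

(c) *Alarm with $\hat\alpha\ne\alpha$.* Write $\Pi=\Pi_{\alpha\hat\alpha}$. By the choice of $\hat\alpha$,
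$$\|\Pi r-\Pi_{\hat\alpha}r\|^2=\|\Pi r\|^2-\|\Pi_{\hat\alpha}r\|^2\le\|\Pi r\|^2-\|\Pi_\alpha r\|^2=\|(\Pi-\Pi_\alpha)\nu'\|^2\le\|\Pi\nu'\|^2 .$$
The vector on the left is $\Pi\nu'+U_\alpha\theta-U_{\hat\alpha}\hat\theta$. Thus $\|U_\alpha\theta-U_{\hat\alpha}\hat\theta\|\le2\|\Pi\nu'\|$, and (8) gives $\|\theta\|+\|\hat\theta\|\le cZ$. Therefore $\|\tilde\delta\|\le cZ$ and $\sqrt\tau<\|U_{\hat\alpha}\hat\theta\|\le cZ$.

Let $\mathcal B=\{Z>L^{1/4}\}$. Outside $\mathcal B$, case (c) is impossible, and case (a) implies $\|U_\alpha\theta\|^2\le\tau'$. So in all cases
$$\|\tilde\delta\|\le\varphi_\alpha+c\rho^jZ+c\sqrt L\,Z\,\mathbf 1_{\mathcal B}.$$
Using $\varphi_\alpha\le c\rho^j\sqrt L$ and $\|e^\star(t)\|\le Z$, we get
$$\tilde Y\le\varphi_\alpha^2+c\rho^j\sqrt L\,Z^2+cLZ^2\,\mathbf 1_{\mathcal B}.$$

The event that only $\alpha$ is corrupted has probability at most $\eta$ and is independent of $Z$. By (9), $\mathbb E[Z^2\mathbf 1_{\mathcal B}]\le L^{-4}\,\mathbb EZ^{18}\le cL^{-4}(\log L)^9$. Summing over the at most $pm$ choices of $\alpha$ gives
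$$\mathbb E[\tilde Y\mathbf 1\{k=1\}]\le\sum_\alpha\mathbb E\varphi_\alpha^2+c\eta\big(\sqrt L\log L+L^{-1}(\log L)^9\big). \tag{12}$$
Together, (10), (11) and (12) prove (5). ∎

### C. Proof of Corollary 2

Fix $\varepsilon=1$. Let $\hat x$ be the output of Algorithm 2 if $\eta\le\eta_0$, and of Algorithm 1 if $\eta_0<\eta\le\eta_1$. By Theorem 4 and Lemma 2, $\mathbb E\|\hat x(t)-x^\star(t)\|^2\le c\eta L$ in both cases.

Put $\iota(s)=y^\circ(s)-Cx^\star(s)$. The smoother that sees all the clean outputs is [15]
$$x^{\rm sm}(t)=x^\star(t)+\sum_{s=t}^{T-1}P(F^T)^{s-t}C^TS^{-1}\iota(s). \tag{13}$$
Choose $c_0$ so large that $\mathbb E(\|\iota(s)\|-c_0\sqrt L)_+^2\le c\eta$. Let $\hat\iota(s)$ be the projection of $y(s)-C\hat x(s)$ onto the centered ball of radius $c_0\sqrt L$.

If no sensor is corrupted at time $s$, then
$$\|\hat\iota(s)-\iota(s)\|\le\|C(\hat x(s)-x^\star(s))\|+(\|\iota(s)\|-c_0\sqrt L)_+ .$$
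Otherwise $\|\hat\iota(s)-\iota(s)\|\le c_0\sqrt L+\|\iota(s)\|$. This second event has probability at most $p\eta$ and is independent of $\iota(s)$. Hence $\mathbb E\|\hat\iota(s)-\iota(s)\|^2\le c\eta L$.

Define $\check x$ by substituting $\hat x$ and $\hat\iota$ for $x^\star$ and $\iota$ in (13). The coefficients decay geometrically, so Minkowski's inequality gives
$$\mathbb E\|\check x(t)-x^{\rm sm}(t)\|^2\le c\eta L$$
for every attack.

Now consider the attack that replaces each corrupted output by zero. Under this attack, $\check x(t)$ is a function of the oracle's data. By the tower property, $x^{\rm or}(t)$ is the conditional mean of $x^{\rm sm}(t)$ given those data. It follows that $\mathbb E\|x^{\rm or}(t)-x^{\rm sm}(t)\|^2\le c\eta L$. Neither $x^{\rm or}$ nor $x^{\rm sm}$ depends on the attack, so the triangle inequality completes the proof. ∎
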